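\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Path lifting under the rank condition]{A path-lifting theorem under the rank condition\\ and the continuation method in motion planning}
\author{Claude}
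\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a global lifting theorem for maps whose differential satisfies a Hadamard-type estimate only away from the characteristic set of a bracket-generating family. As a consequence, Sussmann's continuation method reaches every target of every complete bracket-generating control system, along a path as close as we wish to a prescribed one. No assumption is made on singular controls. We also show that a generic choice of the initial control cannot replace the perturbation of the path.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to solve an equation $F(u)=q$, going back to Hadamard and Wa\.zewski \cite{Waz}, is to join a known value $F(u_0)$ to $q$ by a path $\pi$ and then to lift $\pi$. If $F$ maps a real Hilbert space $H$ into a finite dimensional manifold $M$, a canonical lifting is selected by the \emph{path-lifting equation}
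\begin{equation}\label{ple}
 u'(s)=dF(u(s))^\dagger\,\pi'(s),\qquad u(0)=u_0,
\end{equation}
where $\dagger$ denotes the Moore--Penrose pseudoinverse. Its solution is global as soon as
\begin{equation}\label{had}
 (1+\norm{u})\,\norm{dF(u)^*\lambda}\ge c\abs{\lambda}\qquad\text{for all $u\in H$ and $\lambda\in T^*_{F(u)}M$.}
\end{equation}
Sussmann \cite{S93} proposed to use \eqref{ple} for the endpoint map of a nonholonomic control system. In that case \eqref{had} fails, and the solution may run into a singular control or escape to infinity. Whether both accidents can be avoided for an arbitrary bracket-generating system is the basic difficulty of this \emph{continuation method}; see \cite{C06}.

This paper has two aims. The first is to show that \eqref{had} is needed only for covectors which stay away from the annihilator of a bracket-generating family, provided that the path may be perturbed slightly. The second is to deduce that the continuation method can be carried out for all complete bracket-generating systems.

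We call \emph{lifting} of a $C^1$ path $\pi$ a $C^1$ curve $u$ in $H$ such that $F(u(s))=\pi(s)$ and $u'(s)\perp\ker dF(u(s))$ for all $s$. Liftings are the solutions of \eqref{ple}. A point $u\in H$ is \emph{regular} if $dF(u)$ is onto, and a lifting is \emph{regular} if all its points are. Throughout, $M$ is a smooth connected manifold of dimension $n\ge1$ with an auxiliary Riemannian metric. The smooth vector fields $X_1,\dots,X_m$ satisfy the \emph{rank condition}: together with their iterated commutators, they span every tangent space. Their characteristic set is
\[
 \Sigma=\{\lambda\in T^*M:\ \pair{\lambda}{X_i}=0\ \text{ for } i=1,\dots,m\}.
\]
Our abstract result reads as follows.

\begin{theorem}\label{abstract}
Let $F:H\to M$ be smooth, with $dF$ bounded on bounded sets. Assume that for each compact set $\K\subset T^*M\setminus\Sigma$ there is $c>0$ such that
\begin{equation}\label{micro}
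 (1+\norm{u})\,\norm{dF(u)^*\lambda}\ge c\qquad\text{for all $u\in H$ and $\lambda\in\K\cap T^*_{F(u)}M$.}
\end{equation}
Let $\pi:[0,1]\to M$ be continuous and let $\e>0$. Then for every $u_0\in F^{-1}(\pi(0))$ there are smooth curves $u:[0,1]\to H$ and $\lambda:[0,1]\to T^*M$ such that
\begin{equation}\label{grad}
 u(0)=u_0,\qquad u'(s)=dF(u(s))^*\lambda(s),
\end{equation}
and
\begin{equation}\label{concl}
 F(u(1))=\pi(1),\qquad \max_{s}\dist\bigl(F(u(s)),\pi(s)\bigr)<\e,\qquad \int_0^1\norm{u'(s)}\,ds\le C(1+\norm{u_0}).
\end{equation}
The constant $C$ does not depend on $u_0$.
\end{theorem}

By \eqref{grad}, the curve $u$ is a lifting of the smooth path $F\circ u$, which has the same endpoints as $\pi$. In particular $F$ is onto. It is not assumed to be a submersion.

We now turn to control theory. Fix $x_0\in M$ and a further smooth vector field $X_0$, which may vanish identically. For $u\in\U:=L^2([0,1],\R^m)$ consider
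\begin{equation}\label{system}
 \dot\gamma=X_0(\gamma)+\sum_{i=1}^m u_i(t)X_i(\gamma),\qquad\gamma(0)=x_0.
\end{equation}
We say that the system is \emph{complete} if, for every $R$, the trajectories with $\norm u\le R$ are defined on $[0,1]$ and stay in a compact set. This holds if $M$ is compact, or if $M=\R^n$ and the fields grow at most linearly. The endpoint map is $E:\U\to M$, $E(u)=\gamma(1)$. The motion planning problem is the equation $E(u)=q$.

Global existence for \eqref{ple} with $F=E$ was obtained by Sussmann \cite{S93} and by Chitour and Sussmann \cite{CS} under the strong bracket-generating condition, which excludes nonconstant singular trajectories. It was later extended to some particular classes, among them certain systems on compact Lie groups \cite{C02} and certain rolling surfaces \cite{CC}; see also \cite{C06}. These proofs rest on linear growth estimates like \eqref{had}, derived from the structure of the system at hand.

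For general systems, other authors have changed the method. Sontag \cite{Son} corrects the endpoint by appending generic loops, and Ji, Chitour and Tr\'elat \cite{JCT} regularize the pseudoinverse. Gassiat and Suciu \cite{GS} study the related gradient flow. They show that an irregular initial control keeps it away from singular controls, and they obtain convergence for nilpotent systems of step two. It is also known that, without drift, $E$ is a Hurewicz fibration \cite{BL}. The proof attaches commutator arcs to the trajectory, and it gives no information on \eqref{ple}.

To our knowledge, the following is the first global result for \eqref{ple}, from an arbitrary initial control, that needs nothing beyond the rank condition and completeness.

\begin{theorem}\label{main}
Let the system \eqref{system} be complete, and let $X_1,\dots,X_m$ satisfy the rank condition.
\begin{itemize}
\item[(i)] The conclusions of Theorem \ref{abstract} hold for $F=E$. Thus, given any $u_0\in\U$, every continuous path issuing from $E(u_0)$ is a uniform limit of smooth paths, with the same endpoints, which have a lifting on $[0,1]$ starting at $u_0$.
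\item[(ii)] There is a dense $G_\delta$ set $\mathcal R\subset\U$, independent of the system, such that for $u_0\in\mathcal R$ all these liftings are regular.
\end{itemize}
\end{theorem}

Regular liftings are unique and stable under perturbations. This gives the following statement, in which $M\setminus W$ plays the role of an obstacle for the endpoint.

\begin{corollary}\label{cor}
Under the same hypotheses, let $W\subset M$ be open and connected and let $q\in W$.
\begin{itemize}
\item[(i)] Let $u_0\in\mathcal R\cap E^{-1}(W)$. Among the $C^1$ paths in $W$ from $E(u_0)$ to $q$, those with a regular lifting starting at $u_0$ form a set which is $C^1$ open and $C^0$ dense.
\item[(ii)] The controls $u_0$ for which at least one such path exists form an open and dense subset of $E^{-1}(W)$. In particular, this subset contains a dense set of polynomial controls.
\end{itemize}
\end{corollary}

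One might hope to keep the path fixed and to rely only on a generic choice of $u_0$. This is impossible, even when there are no singular controls at all.

\begin{theorem}\label{counter}
Consider on $\R^2$ the complete, real analytic, bracket-generating system
\begin{equation}\label{plane}
 \dot y=u_2,\qquad \dot z=u_1\Bigl(y^2-\frac{z^3}{1+z^2}\Bigr),\qquad (y,z)(0)=(0,1).
\end{equation}
All its controls are regular. Nevertheless, there are a segment $\pi$ and a control $\bar u\in E^{-1}(\pi(0))$ such that $\pi$ has no lifting starting at any $u_0\in E^{-1}(\pi(0))$ with $\norm{u_0-\bar u}\le1/4$.
\end{theorem}

The two fields in \eqref{plane} become dependent along a curve. Example \ref{martinet} shows a similar failure for independent fields, on a set which is open in a finer topology. We do not know whether $C^0$ density can be improved to $C^1$ density in Corollary \ref{cor}.

We close with a description of the proof of Theorem \ref{abstract}. We do not prescribe the path and then estimate the pseudoinverse. Instead, we prescribe the covector $\lambda$ in \eqref{grad} by a feedback law which keeps it away from $\Sigma$, and we let the path be the outcome. In coordinates $(x,y)$ where $X_i=\p_x$, the covector is the differential of
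\[
 x-\eta\,\abs{y}^2/\rho^2 .
\]
The width $\rho$ grows whenever $\abs y$ comes close to it. Each doubling of $\rho$ forces a definite increase of this function, so $\rho$ stays small if it starts very small. In this way $F(u)$ follows an integral curve of $X_i$, however degenerate $dF$ may be. The construction depends continuously on parameters, so a fixed point argument lets us hit the target exactly.

\section{The lifting theorem}

\subsection{Preliminaries}

\step{Fact 1.} Let $T:H\to V$ be a bounded linear map into a finite dimensional Euclidean space. Then $(\ker T)^\perp=\Ran T^*$. For $w\in\Ran T$, the vector $T^\dagger w$ is the only solution of $Tv=w$ lying in $\Ran T^*$, and it does not depend on the inner product of $V$. If $T$ is onto, then $T^\dagger=T^*(TT^*)^{-1}$. Hence every curve satisfying \eqref{grad} is a lifting of its image. Moreover $dF(u)^\dagger$ is smooth on the open set of regular points.

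\step{Fact 2.} \emph{If a path has a regular lifting on an interval containing $0$, then any other lifting with the same initial point agrees with it on that interval. If $\pi$ has a regular lifting on $[0,1]$ from $u_0$, then so does $\tilde\pi$ from $\tilde u_0$, whenever $F(\tilde u_0)=\tilde\pi(0)$ and $(\tilde u_0,\tilde\pi)$ is close to $(u_0,\pi)$ in $H\times C^1$.}

Indeed, embed $M$ in a Euclidean space and let $\Pi_p$ be the orthogonal projection onto $T_pM$. On the regular set consider the equation
\[
 u'=dF(u)^\dagger\,\Pi_{F(u)}\pi'(s).
\]
Every regular lifting solves it. Conversely, a solution with $F(u(0))=\pi(0)$ is a lifting, because both $F\circ u$ and $\pi$ solve $p'=\Pi_p\pi'(s)$. The two claims follow from uniqueness and continuous dependence for ordinary differential equations.

\step{Fact 3.} \emph{Let $W\subset M$ be open and connected, and let $p,q\in W$. There are fields $Y_1,\dots,Y_N\in\{\pm X_1,\dots,\pm X_m\}$ and $t^0\in(0,\infty)^N$ such that the map
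\begin{equation}\label{Phi}
 \Phi(t)=e^{t_NY_N}\cdots e^{t_1Y_1}p
\end{equation}
has rank $n$ at $t^0$ and $\Phi(t^0)=q$. The $N$ corresponding integral arcs lie in $W$ and are nonconstant.}

This is the classical normal reachability property; see \cite{Kre,S76}. By the rank condition there is a composition of $n$ flows from $p$, with arbitrarily small nonzero times, which has rank $n$. Its arcs are nonconstant, since no column of its differential vanishes. Join its endpoint to $q$ inside $W$ by the Chow--Rashevskii theorem, discard the constant arcs, and absorb the signs of the times in the fields. The appended flows are local diffeomorphisms, so the rank remains $n$.

\subsection{Following one vector field}
Let $Y=\pm X_i$. A \emph{flow box} for $Y$ is a chart $V\simeq I\times B$, where $I$ is a bounded open interval and $B\subset\R^{n-1}$ is an open ball, with coordinates $(x,y)$ in which $Y=\p_x$. A \emph{gradient curve} is a smooth curve in $H$ with $u'=dF(u)^*\lambda$ for some smooth curve of covectors $\lambda$.

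\begin{proposition}\label{leg}
Let $F$ be as in Theorem \ref{abstract}, let $K$ be a compact subset of a flow box $V$ for $Y$, and let $\alpha>0$. There is a constant $C$ with the following property.

Let $Q$ be a compact metric space. Let $\theta\mapsto u_\theta\in H$ and $\theta\mapsto t_\theta>0$ be continuous on $Q$, and assume that $e^{tY}F(u_\theta)\in K$ for $0\le t\le t_\theta$. Then there is a continuous map $U:Q\times[0,1]\to H$ such that each $U(\theta,\cdot)$ is a gradient curve starting at $u_\theta$, of length at most $C(1+\norm{u_\theta})$, and
\[
 \dist\bigl(F(U(\theta,\sigma)),\,e^{\sigma t_\theta Y}F(u_\theta)\bigr)\le\alpha\qquad\text{for all }(\theta,\sigma)\in Q\times[0,1].
\]
\end{proposition}

\begin{proof}
\step{Step 1.} We fix the constants.

Let $T$ be the length of $I$, so that $t_\theta\le T$. Let $K'$ be the closed $2\eta$-neighborhood of $K$ in the coordinates. We choose $\eta>0$ so small that $K'\subset V$, and that points of $K'$ at coordinate distance at most $2\eta$ have Riemannian distance at most $\alpha$. Put $\delta=\eta e^{-T/\eta}$.

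Let $\K$ be the set of covectors $dx+\pair{\xi}{dy}$ based at points of $K'$, with $\abs\xi\le2\eta/\delta$. It is compact. It does not meet $\Sigma$, because its elements take the value $1$ on $Y$. Let $c$ be the corresponding constant in \eqref{micro}. None of these choices depends on the family $u_\theta$.

Since $dF$ is bounded on bounded sets, there is $B_0$ such that
\begin{equation}\label{B0}
 \bigl|dy\bigl(dF(u)\,dF(u)^*\lambda\bigr)\bigr|\le B_0
\end{equation}
whenever $\lambda\in\K\cap T^*_{F(u)}M$ and $1+\norm u\le e^{T/c}\max_\theta(1+\norm{u_\theta})$. Fix a smooth function $\kappa:\R\to[0,\infty)$ with
\begin{equation}\label{kappa}
 \kappa=0\ \text{ on }(-\infty,1/2],\qquad \kappa(1)>B_0/\delta.
\end{equation}

\step{Step 2.} We define the feedback.

Let $(x_\theta,y_\theta)$ be the coordinates of $F(u_\theta)$. On the open set $\mathcal O=F^{-1}(V)\times(0,\infty)$ of pairs $(u,\rho)$, write $(x,y)$ for the coordinates of $F(u)$ and set
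\[
 a=\frac{\abs{y-y_\theta}^2}{\rho^2},\qquad f=x-x_\theta-\eta a,\qquad
 \lambda=dx-\frac{2\eta}{\rho^2}\pair{y-y_\theta}{dy},\qquad g=dF(u)^*\lambda.
\]
Then $g$ is the gradient of $f$ with respect to $u$, and $\p_\rho f=2\eta a/\rho$. As $\lambda\notin\Sigma$, assumption \eqref{micro} gives $g\ne0$. Hence
\[
 D:=\norm g^2+2\eta a\,\kappa(a)
\]
is smooth and positive on $\mathcal O$. Consider the Cauchy problem
\begin{equation}\label{feedback}
 u'=\frac{g}{D},\qquad \rho'=\frac{\kappa(a)\rho}{D},\qquad u(0)=u_\theta,\quad\rho(0)=\delta.
\end{equation}
Along its solution $f'=1$, and initially $f=a=0$. Thus $f=s$ at time $s$.

\step{Step 3.} We estimate the solution while $a<1$.

Let $b$ be the supremum of the times $s\le t_\theta$ such that the solution exists on $[0,s]$ and satisfies $a<1$ there. The function $\rho$ is nondecreasing. If $\rho'\neq0$, then $a\ge1/2$ by \eqref{kappa}, whence $D\ge\eta\kappa(a)$. Therefore $0\le\rho'/\rho\le1/\eta$, and
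\[
 \delta\le\rho\le\delta e^{T/\eta}=\eta\qquad\text{on }[0,b).
\]
From $f=s$ and $a<1$ we then get
\begin{equation}\label{track}
 0\le x-x_\theta-s\le\eta,\qquad \abs{y-y_\theta}\le\rho\le\eta.
\end{equation}
The point $(x_\theta+s,y_\theta)=e^{sY}F(u_\theta)$ belongs to $K$, so $F(u(s))\in K'$. Moreover $2\eta\abs{y-y_\theta}/\rho^2\le2\eta/\delta$, so $\lambda\in\K$. By \eqref{micro},
\[
 \norm{u'}\le\frac1{\norm g}\le\frac{1+\norm u}{c}.
\]
Gronwall's lemma gives, for $s<b$,
\begin{equation}\label{gron}
 1+\norm{u(s)}\le e^{T/c}(1+\norm{u_\theta}),\qquad \int_0^s\norm{u'}\le(e^{T/c}-1)(1+\norm{u_\theta}).
\end{equation}

\step{Step 4.} We show that $b=t_\theta$.

By Step 3, $u'$ and $\rho'$ are bounded on $[0,b)$. Hence $(u,\rho)$ has a limit as $s\to b$. The limit lies in $F^{-1}(K')\times[\delta,\eta]\subset\mathcal O$, so the solution extends beyond $b$, and the estimates of Step 3 hold at $b$.

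Suppose that $a=1$ at time $b$. Then $a'\ge0$ at that time. On the other hand $\abs{y-y_\theta}=\rho\ge\delta$ there, so \eqref{B0} and \eqref{kappa} give
\[
 D\,a'=\frac{2}{\rho^2}\bigl\langle y-y_\theta,\,dy(dF(u)g)\bigr\rangle-2\kappa(1)\le\frac{2B_0}{\delta}-2\kappa(1)<0.
\]
This is a contradiction. Thus $a<1$ at time $b$, which forces $b=t_\theta$.

Define $U(\theta,\sigma)=u(\sigma t_\theta)$. Each $U(\theta,\cdot)$ is a gradient curve by \eqref{feedback}. The map $U$ is continuous, because solutions of \eqref{feedback} depend continuously on the initial datum $u_\theta$ and on the parameter $y_\theta$. The required estimates are \eqref{track} and \eqref{gron}, with $C=e^{T/c}-1$.
\end{proof}

\subsection{Proof of Theorem \ref{abstract}}
We apply Proposition \ref{leg} along a family of broken integral curves whose endpoints fill a neighborhood of $q:=\pi(1)$. The use of Brouwer's theorem to pass from approximate to exact reachability is classical; compare \cite{S76}.

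\step{Step 1.} We construct the family.

Choose $0=s_0<\dots<s_k=1$ and connected open sets $W_l\supset\pi([s_{l-1},s_l])$ of diameter less than $\e/2$. Join $\pi(s_{l-1})$ to $\pi(s_l)$ inside $W_l$ by Fact 3, and concatenate these curves. No arc is constant, so after a subdivision we may assume that the $j$-th arc lies in a flow box $V_j$ for its field $Y_j$.

We obtain a map $\Phi$ as in \eqref{Phi}, with $p=\pi(0)$, which has rank $n$ at some $t^0\in(0,\infty)^N$ and satisfies $\Phi(t^0)=q$. Identify a neighborhood of $q$ with an open subset of $\R^n$ in such a way that $q=0$. On a small closed ball $Q=\{\abs\theta\le r\}$ there is a smooth map $\theta\mapsto t(\theta)\in(0,\infty)^N$ with $t(0)=t^0$ and $\Phi(t(\theta))=\theta$. Put
\[
 c_0(\theta,1)=\pi(0),\qquad c_j(\theta,\sigma)=e^{\sigma t_j(\theta)Y_j}c_{j-1}(\theta,1),\qquad 0\le\sigma\le1,
\]
so that $c_N(\theta,1)=\theta$. Taking $r$ smaller, we may assume that $\dist(c_j(\theta,\sigma),c_j(0,\sigma))<\e/4$, and that $c_j(Q\times[0,1])$ lies in the interior of a compact set $K_j\subset V_j$.

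\step{Step 2.} We choose the tolerances.

Take $\alpha_N\in(0,\e/4)$ so small that every point $p$ with $\dist(p,\theta)\le\alpha_N$, $\theta\in Q$, lies in the chart and satisfies $\abs{p-\theta}\le r$. By compactness we can then choose, for $j=N,\dots,1$, a number $\alpha_{j-1}\in(0,\alpha_j]$ with the following property. If $\dist(p,c_{j-1}(\theta,1))\le\alpha_{j-1}$, then
\begin{equation}\label{tol}
 e^{\sigma t_j(\theta)Y_j}p\in K_j\quad\text{and}\quad\dist\bigl(e^{\sigma t_j(\theta)Y_j}p,\,c_j(\theta,\sigma)\bigr)\le\alpha_j/2\qquad\text{for }0\le\sigma\le1.
\end{equation}
Let $C_j$ be the constant of Proposition \ref{leg} for $K_j$ and $\alpha_j/2$. Nothing so far depends on $u_0$.

\step{Step 3.} We lift the family.

Set $U_0(\theta,1)=u_0$. Suppose that $U_{j-1}(\cdot,1)$ is continuous and that $F(U_{j-1}(\theta,1))$ is within $\alpha_{j-1}$ of $c_{j-1}(\theta,1)$ for all $\theta$. By \eqref{tol}, Proposition \ref{leg} applies to $u_\theta=U_{j-1}(\theta,1)$ and $t_\theta=t_j(\theta)$. It gives a continuous family $U_j$ of gradient curves such that
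\begin{equation}\label{ind}
 U_j(\theta,0)=U_{j-1}(\theta,1),\qquad\dist\bigl(F(U_j(\theta,\sigma)),c_j(\theta,\sigma)\bigr)\le\alpha_j.
\end{equation}
The induction therefore runs up to $j=N$.

\step{Step 4.} We select the parameter.

By \eqref{ind} and the choice of $\alpha_N$, the continuous map $\theta\mapsto\theta-F(U_N(\theta,1))$ sends $Q$ into itself. At a fixed point $\theta^*$ we have $F(U_N(\theta^*,1))=0=q$.

Let $u$ be the concatenation of the curves $U_j(\theta^*,\cdot)$. We parametrize it so that the pieces coming from $W_l$ occupy $[s_{l-1},s_l]$. On each piece we use a smooth nondecreasing change of parameter which is constant near the two ends. Then $u$ is a gradient curve, and
\[
 \dist(F(u(s)),\pi(s))<\e/4+\e/4+\e/2=\e.
\]
The $j$-th piece increases $1+\norm u$ at most by the factor $1+C_j$. Hence the length of $u$ is at most $\bigl(\prod_j(1+C_j)-1\bigr)(1+\norm{u_0})$. This proves \eqref{concl}. \qed

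\section{Applications to the continuation method}

\subsection{Endpoint maps and rough controls}\label{rough}
We recall some standard facts; see \cite{Tre} and \cite[Chapter 8]{ABB}. If the system is complete, then $E$ is smooth on $\U$. For a vector field $Y$, let $h_Y(\lambda)=\pair\lambda Y$, and let $\vec h_Y$ be the corresponding Hamiltonian field on $T^*M$. Given $\lambda\in T^*_{E(u)}M$, let $\lambda_t\in T^*_{\gamma(t)}M$ solve the adjoint equation
\begin{equation}\label{adj}
 \dot\lambda_t=\vec h_{X_0}(\lambda_t)+\sum_iu_i(t)\vec h_{X_i}(\lambda_t),\qquad\lambda_1=\lambda.
\end{equation}
Then
\begin{equation}\label{dual}
 \bigl(dE(u)^*\lambda\bigr)(t)=h(\lambda_t),\qquad\text{where }h:=(h_{X_1},\dots,h_{X_m}),
\end{equation}
and for every smooth vector field $Y$
\begin{equation}\label{poisson}
 \frac{d}{dt}h_Y(\lambda_t)=h_{[X_0,Y]}(\lambda_t)+\sum_iu_i(t)h_{[X_i,Y]}(\lambda_t)\quad\text{for a.e. }t.
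\end{equation}
Gronwall's lemma, applied to \eqref{adj}, shows that $dE$ is bounded on bounded sets. It also shows that $(u,\lambda)\mapsto dE(u)^*\lambda$ is continuous with values in $C([0,1],\R^m)$.

We say that $u\in\U$ is \emph{rough} if $\{t\in J:u(t)\in O\}$ has positive measure for every nondegenerate interval $J\subset[0,1]$ and every nonempty open set $O\subset\R^m$. Let $\mathcal R$ be the set of rough controls. The idea of using an irregularity which the flow cannot remove is taken from \cite{GS}; see also \cite{Son}. We need three properties.

\begin{itemize}
\item[(a)] \emph{$\mathcal R$ is a dense $G_\delta$.} It suffices to use countably many pairs $(J,O)$. For each pair, the controls with $u(t)\notin O$ a.e.\ on $J$ form a closed set. This set has empty interior, since we may change $u$ on a very short subinterval of $J$.
\item[(b)] \emph{If $u\in\mathcal R$ and $v$ is continuous, then $u+v\in\mathcal R$.} To see this, pass to a subinterval of $J$ on which $v$ is almost constant.
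\item[(c)] \emph{Rough controls are regular.} Let $u\in\mathcal R$ and $dE(u)^*\lambda=0$. Suppose that $h_Y(\lambda_t)\equiv0$ for some $Y$. By \eqref{poisson}, roughness and continuity,
\[
 h_{[X_0,Y]}(\lambda_t)+\sum_i\xi_i\,h_{[X_i,Y]}(\lambda_t)=0\qquad\text{for all }t\in[0,1],\ \xi\in\R^m.
\]
Hence $h_{[X_i,Y]}(\lambda_t)\equiv0$ for all $i$. By \eqref{dual} we may start from $Y=X_1,\dots,X_m$. It follows that $\lambda$ annihilates all iterated commutators, so $\lambda=0$.
\end{itemize}

\subsection{Proof of Theorem \ref{main}}

\step{Step 1.} We check \eqref{micro}. As in the line-integral estimates of \cite{CS}, we use \eqref{dual}. Here only a short final part of the trajectory is needed.

Let $\K\subset T^*M\setminus\Sigma$ be compact. Choose a compact neighborhood $\K'$ of $\K$ on which $\abs h\ge c_0>0$. The fields $\vec h_{X_i}$, $0\le i\le m$, are bounded on $\K'$. Hence there is $\ell\in(0,1]$ such that every solution of \eqref{adj} with $\lambda\in\K$ satisfies $\lambda_t\in\K'$ as long as $\int_t^1(1+\abs u)\le\ell$.

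Put $\tau=\ell^2/(1+\norm u)^2\le1$. By the Cauchy--Schwarz inequality,
\[
 \int_{1-\tau}^1(1+\abs u)\le\sqrt\tau\,(1+\norm u)=\ell.
\]
Therefore \eqref{dual} gives
\[
 \norm{dE(u)^*\lambda}\ge c_0\sqrt\tau=\frac{c_0\ell}{1+\norm u}.
\]
Thus Theorem \ref{abstract} applies, and (i) follows.

\step{Step 2.} Let $u$ be a curve given by (i). The integrand in
\[
 u(s)-u_0=\int_0^s dE(u(\sigma))^*\lambda(\sigma)\,d\sigma
\]
is continuous with values in $C([0,1],\R^m)$. So $u(s)-u_0$ is a continuous function of $t$. If $u_0\in\mathcal R$, then every $u(s)$ is regular by (b) and (c). Together with (a), this proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
In (i), density follows from Theorem \ref{main} and openness from Fact 2. By (i), the set in (ii) contains $\mathcal R\cap E^{-1}(W)$, so it is dense in $E^{-1}(W)$.

Let $u_0$ belong to this set, with path $\pi$, and let $\tilde u_0$ be close to $u_0$. Using a cutoff function in a chart around $\pi(0)$, we modify $\pi$ near $s=0$ into a path $\tilde\pi$ from $E(\tilde u_0)$ to $q$. This path lies in $W$ and is $C^1$ close to $\pi$. By Fact 2 it has a regular lifting from $\tilde u_0$.
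\end{proof}

\subsection{Proof of Theorem \ref{counter}}
Write $\varphi(z)=z^3/(1+z^2)$, and note that $0\le\varphi'\le2$. The fields are $X_1=(y^2-\varphi(z))\p_z$ and $X_2=\p_y$. The rank condition holds, since $[X_2,[X_2,X_1]]=2\p_z$. The system is complete, since $\abs y\le\norm u$ and $\abs{\dot z}\le\abs{u_1}(y^2+\abs z)$. The two fields are independent at the initial point, so every control is regular by \eqref{dual}.

Let $H_0=\{u\in\U:\int_0^1u_2=0\}$. On $H_0$ we have $E(u)=(0,Z(u))$, where $Z(u):=z(1)$. The gradient $\nabla Z$ of $Z$ on $H_0$ never vanishes, and it is orthogonal to $\ker dE$. Thus, up to a change of parameter, the solutions of
\begin{equation}\label{descent}
 \p_su=-\nabla Z(u)
\end{equation}
are the liftings of downward segments on the axis $y=0$.

Put $k_0=10^{11}$ and $\bar u=(k_0,0)$. We will show that if $u_0\in H_0$ and $\norm{u_0-\bar u}\le1/4$, then the solution of \eqref{descent} starting at $u_0$ escapes to infinity while $Z$ stays positive.

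\step{Step 1.} We prove a weighted interpolation inequality.

Let $u_1=k+r$, where $k\ge128$ is a constant and $\norm r\le1$. Let $0\le b\le2$ be measurable, and put
\[
 w(t)=\exp\Bigl(-\int_t^1bu_1\Bigr),\qquad A=\int_0^1wy^2,\qquad\beta=\norm{u_2}^2.
\]
We claim that, with $C_0=10^3$,
\begin{equation}\label{interp}
 \int_0^1\abs r\,wy^2\le\norm{wy^2}\le\frac k2A+C_0k^{-3}\beta.
\end{equation}
The first inequality is Cauchy--Schwarz. For the second, let $\mu=\max wy^2$, so that $\norm{wy^2}\le\sqrt{\mu A}$. We have $w\le e^2$, $\abs{\dot w}\le2(k+\abs r)w$ and $y(0)=0$. Integrating the derivative of $wy^2$, we obtain
\[
 \mu\le2kA+2\sqrt{\mu A}+2e\sqrt{A\beta}.
\]
Since $2\sqrt{\mu A}\le\mu/2+2A$, this gives $\mu\le8kA+12\sqrt{A\beta}$. Young's inequality now yields
\[
 \sqrt{\mu A}\le\sqrt{8k}\,A+\sqrt{12}\,A^{3/4}\beta^{1/4}\le\frac k4A+\frac k4A+972\,k^{-3}\beta,
\]
which proves \eqref{interp}. In particular
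\begin{equation}\label{twosided}
 \int_0^1u_1wy^2\ge\frac k2A-C_0k^{-3}\beta,\qquad\int_0^1\abs{u_1}wy^2\le\frac{3k}2A+C_0k^{-3}\beta.
\end{equation}

\step{Step 2.} We show that, if in addition $\beta\le1$, then
\begin{equation}\label{Zlow}
 Z(u)\ge\tfrac12k^{-1/2},\qquad\text{and hence}\qquad\varphi(Z(u))\ge\tfrac1{16}k^{-3/2}.
\end{equation}

Let $\xi$ solve $\xi'=-\varphi(\xi)$, $\xi(0)=1$. It is positive and decreasing on $\R$, and $(\xi^{-2})'\le2$. The function $\zeta(t)=\xi(\int_0^tu_1)$ solves $\dot\zeta=-u_1\varphi(\zeta)$. As $\int_0^1u_1\le k+1$, we have $\zeta(1)\ge(2k+3)^{-1/2}$.

The difference $z-\zeta$ vanishes at $t=0$ and solves
\[
 \frac d{dt}(z-\zeta)=u_1y^2-bu_1(z-\zeta),\qquad b:=\int_0^1\varphi'\bigl(\zeta+\tau(z-\zeta)\bigr)\,d\tau\in[0,2].
\]
Thus $Z(u)-\zeta(1)=\int_0^1u_1wy^2$, where $w$ is the weight associated with this $b$. By \eqref{twosided},
\[
 Z(u)\ge(2k+3)^{-1/2}-C_0k^{-3}\ge\tfrac12k^{-1/2},
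\]
where the last inequality holds because $k\ge128$.

\step{Step 3.} We compute the flow.

From now on $w$ and $A$ are associated with $b=\varphi'(z)$. Linearizing \eqref{plane}, we get
\[
 dZ(u)v=\int_0^1w\Bigl[(y^2-\varphi(z))\,v_1+2u_1y\int_0^tv_2\Bigr]dt.
\]
The function $w(y^2-\varphi(z))$ has derivative $w\,\frac d{dt}y^2$. At $t=1$ it equals $-\varphi(Z)$, since $y(1)=0$. After an integration by parts, \eqref{descent} gives
\begin{equation}\label{flow}
 \p_su_1=\varphi(Z)-wy^2-\int_t^1\dot w\,y^2,\qquad \beta'=-2\,dZ(u)(0,u_2)=-4\int_0^1u_1wy^2.
\end{equation}
Along the solution, define
\[
 k(s)=k_0+\int_0^s\varphi(Z(u(\sigma)))\,d\sigma,\qquad r(s)=u_1(s)-k(s).
\]
Initially $\norm r\le1/4$ and $\beta_0:=\beta(0)\le1/16$.

\step{Step 4.} We close the estimates.

Let $[0,S)$ be the largest interval on which the solution exists and satisfies $k>128$, $\norm r<1$ and $\beta<1$. There $k'\ge k^{-3/2}/16$ by \eqref{Zlow}. So $k$ increases, and
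\[
 \int_0^S4C_0k^{-3}\,ds\le64C_0\int_{k_0}^\infty k^{-3/2}\,dk=128\,C_0k_0^{-1/2}\le\frac12.
\]
By \eqref{twosided} and \eqref{flow}, we have $\beta'\le-2kA+4C_0k^{-3}\beta$. It follows that
\[
 \beta\le2\beta_0\le\frac18,\qquad\int_0^S4C_0k^{-3}\beta\,ds\le\beta_0,\qquad\int_0^SkA\,ds\le\beta_0.
\]
Moreover \eqref{interp}, \eqref{twosided} and \eqref{flow} give
\[
 \norm{\p_sr}\le\norm{wy^2}+2\int_0^1\abs{u_1}wy^2\le\frac72kA+3C_0k^{-3}\beta.
\]
Hence $\norm r\le1/4+5\beta_0\le9/16$ on $[0,S)$.

Thus none of the three inequalities defining $S$ can degenerate. Since $Z$ decreases, $k'\le\varphi(Z(u_0))$. Therefore $u$ and $\nabla Z(u)$ are bounded on bounded intervals, and $S=\infty$. The inequality $k'\ge k^{-3/2}/16$ now shows that $k\to\infty$. So $\norm{u(s)}\to\infty$, while $Z(u(s))>0$ by \eqref{Zlow}.

Finally, let $\pi$ be the segment from $E(\bar u)$ to $(0,0)$, and let $E(u_0)=E(\bar u)$. After a change of parameter, the curve just studied is an unbounded regular lifting of $\pi$ on some interval $[0,s_*)$ with $s_*\le1$. By Fact 2, a lifting of $\pi$ on $[0,1]$ from $u_0$ would agree with it on $[0,s_*)$. This is impossible, because a continuous curve on $[0,1]$ is bounded. \qed

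\subsection{An example with independent vector fields}
In Theorem \ref{counter} the lifting escapes to infinity. We conclude with a system in which it is attracted by the singular controls.

\begin{example}\label{martinet}
Consider in $\R^3$ the Martinet fields $X_1=\p_x+y^2\p_z$ and $X_2=\p_y$, with $x_0=0$. On the affine space of controls with $\int_0^1u_1=1$ and $\int_0^1u_2=0$ we have $E(u)=(1,0,Z(u))$, where $Z=\int_0^1u_1y^2$. The gradient descent for $Z$ on this space preserves $W^{1,2}$. Writing a dot for the derivative in $t$, it satisfies
\[
 \p_s\dot u_1=-2yu_2,\qquad \p_s\dot u_2=2yu_1.
\]
Note that $\max\abs y\le\norm{u_2}$. If $\norm{\dot u_1}\le1/4$, then $\abs{u_1-1}\le1/4$, and
\[
 \norm{\p_s\dot u_1}\le2\norm{u_2}^2,\qquad
 \frac d{ds}\norm{\dot u_2}^2=-4\int_0^1u_1u_2^2-4\int_0^1\dot u_1yu_2\le-2\norm{u_2}^2.
\]
Hence the condition $\norm{\dot u_1}+\norm{\dot u_2}^2<1/4$ is preserved.

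Start from a control satisfying this condition, with $u_2\ne0$. The flow is then global. It never reaches $\{u_2=0\}$, which consists of stationary points. Thus $yu_1\not\equiv0$, and all controls along the flow are regular. Since $\int_0^\infty\norm{u_2}^2ds<\infty$ and $0<Z\le\frac54\norm{u_2}^2$, the value $Z$ decreases to $0$.

A lifting of the segment from the initial endpoint to $(1,0,-1)$ would follow this flow while $z>0$. At $z=0$ it would therefore reach a control with $u_1\ge3/4$ and $Z=0$, that is, with $y\equiv0$. There $dZ=0$, which is incompatible with the velocity of the segment. So the segment has no lifting. By Theorem \ref{main}, arbitrarily close paths with the same endpoints do have one.
\end{example}

\end{document}
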